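\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short disproof of the claw-free Schur-positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prajapati and, independently, Matherne and Morales found a line graph $G$ on
$12$ vertices whose chromatic symmetric function satisfies
$[s_{(3,3,3,3)}]\,X_G=-64$. We give a short proof of this fact that needs no
table of colourings and no inversion of the Kostka matrix. Cutting the root
graph into two equal halves shows that, in four variables,
$X_G=64e_4^2(2e_2^2+e_1e_3-4e_4)$, so the coefficient is $64(2+1-4)$. A few
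more lines give the coefficient $-40$ of the other counterexample on $12$
vertices, which was previously obtained by computer.
\end{abstract}

\section{Introduction}

Give a colouring $\kappa\colon V\to\{1,2,\dots\}$ of a finite simple graph
$G=(V,E)$ the weight $\prod_{v\in V}x_{\kappa(v)}$. Stanley's chromatic
symmetric function $X_G$ \cite{Stanley95} is the total weight of the proper
colourings. It is Schur-positive when $G$ is a claw-free incomparability
graph, by a theorem of Gasharov \cite{Gasharov96}. A conjecture of Gasharov
and Stanley \cite[Conjecture~1.4]{Stanley98} predicted the same for all
claw-free graphs, that is, whenever $K_{1,3}$ is not an induced subgraph.
Prajapati \cite{P26} and Matherne and Morales \cite{MM26} refuted it
independently in July 2026, with the same two graphs. Wang, Zhang and Zhao
\cite{WZZ26} then built infinite families from these.

We give a simpler proof of the main theorem of \cite{P26}.

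\emph{Earlier proofs and related work.} The coefficient below is computed
with SageMath in \cite{MM26}, and the families in \cite{WZZ26} also start
from coefficients found by computer. The only earlier proof by hand that we
know is Prajapati's. (He also reports checks by Grinberg and others in a
MathOverflow discussion \cite{MO}, which we have not seen.) His proof bounds
the size of a matching, sorts $224$ normalized colourings by the sizes of
their colour classes, converts the totals into monomial coefficients, and
inverts part of the Kostka matrix. We replace these four steps by a sum of
three terms, a sum of two terms, and a short multiplication.

We keep Prajapati's observations that, with four colours, a vertex of degree
four sees every colour and each outer edge has two choices. The device of
restricting to $t$ variables, so that a $t$-clique contributes a factor $e_t$,
appears in \cite[Section~3]{WZZ26}, where it transfers a known negative
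coefficient to larger graphs. Equation~\eqref{eq:trace} below is an instance
of the transfer-matrix method; see Tom and Vailaya \cite{TV25} for trace
formulas for $X_G$ in general.

\begin{theorem}[\cite{P26,MM26}]\label{thm:main}
Let $H$ be the graph on ten vertices formed by a $4$-cycle $abcda$, two
triangles $auv$ and $cyz$, and two pendant edges $bb'$ and $dd'$. Its line
graph $G=L(H)$ is a connected claw-free graph with $12$ vertices and $22$
edges, and
\[
[s_{(3,3,3,3)}]\,X_G=-64 .
\]
\end{theorem}

The proof gives every Schur coefficient of $X_G$ indexed by a partition with
at most four parts.

\section{Proof of Theorem~\ref{thm:main}}

The graph $H$ is connected and has $12$ edges, so $G$ is connected and has
$12$ vertices. The degrees of $H$ show that $G$ has
$2\binom42+2\binom32+4\binom22=22$ edges. In a line graph each neighbourhood
is a union of two cliques, so $G$ is claw-free.

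From now on set $x_5=x_6=\dots=0$. This kills the Schur functions with more
than four rows and leaves the others linearly independent
\cite[I.3]{Macdonald}, so it preserves the coefficient of $s_{3333}$. Now
$X_G$ is the total weight of the proper edge colourings of $H$ with colours
$1,2,3,4$. We write $e_r$ for the elementary symmetric polynomials in
$x_1,\dots,x_4$.

\subsection{Colouring one half}

Deleting $ab$ and $cd$ cuts $H$ into two halves, with vertex sets
$\{a,u,v,d,d'\}$ and $\{c,y,z,b,b'\}$. Give $ab$ colour $i$ and $cd$ colour
$j$, where $i=j$ is allowed. The two halves can then be coloured
independently. Let $W_{ij}$ be $x_i$ times the total weight of the admissible
colourings of the first half. A half-turn of the $4$-cycle exchanges the
halves and exchanges $ab$ with $cd$, so
\begin{equation}\label{eq:trace}
X_G=\sum_{i,j=1}^4W_{ij}W_{ji}.
\end{equation}

\begin{lemma}\label{lem:half}
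If $\{i,j,k,l\}=\{1,2,3,4\}$, then
\[
W_{ii}=4e_4e_2,\qquad W_{ij}=4e_4(x_i+x_k)(x_i+x_l).
\]
\end{lemma}

\begin{proof}
Let $i,j$ be any colours, and give $ad$ a colour $r\notin\{i,j\}$. The edges
$au,av$ take the two colours other than $i,r$, in either order, so the four
edges at $a$ contribute $2e_4$. The edge $uv$ then takes colour $i$ or $r$,
and $dd'$ takes any colour except $j$ and $r$. Hence
\[
W_{ij}=2e_4\sum_{r\notin\{i,j\}}(x_i+x_r)(e_1-x_j-x_r).
\]
By symmetry it suffices to evaluate
\begin{align*}
W_{11}&=2e_4\bigl[(x_1+x_2)(x_3+x_4)+(x_1+x_3)(x_2+x_4)
        +(x_1+x_4)(x_2+x_3)\bigr],\\
W_{12}&=2e_4\bigl[(x_1+x_3)(x_1+x_4)+(x_1+x_4)(x_1+x_3)\bigr].
\end{align*}
The first bracket is $2e_2$, and the second has two equal terms.
\end{proof}

\subsection{Joining the halves}

To the three ways of splitting the colours into two pairs, associate
\[
\alpha=x_1x_2+x_3x_4,\qquad \beta=x_1x_3+x_2x_4,\qquad
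\gamma=x_1x_4+x_2x_3 .
\]
Then
\begin{equation}\label{eq:resolvent}
\alpha+\beta+\gamma=e_2,\qquad
\alpha\beta+\beta\gamma+\gamma\alpha=e_1e_3-4e_4 ;
\end{equation}
in the second identity, each side is the sum of the twelve monomials
$x_i^2x_jx_k$ with $i,j,k$ distinct. Since $(x_1+x_4)(x_2+x_3)=\alpha+\beta$
and $(x_1+x_3)(x_2+x_4)=\alpha+\gamma$, Lemma~\ref{lem:half} gives
\[
W_{12}W_{21}=16e_4^2(\alpha+\beta)(\alpha+\gamma)
            =16e_4^2(\alpha e_2+\beta\gamma).
\]
The other terms of \eqref{eq:trace} with $i\ne j$ follow by permuting the
colours, and each splitting comes from four ordered pairs $(i,j)$. Each of
the four terms with $i=j$ equals $16e_4^2e_2^2$. Therefore
\begin{align}
X_G&=64e_4^2\bigl(e_2^2+(\alpha+\beta+\gamma)e_2
      +\alpha\beta+\beta\gamma+\gamma\alpha\bigr)\notag\\
   &=64e_4^2\,(2e_2^2+e_1e_3-4e_4).\label{eq:main}
\end{align}

\subsection{Reading off the coefficient}

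Pieri's rule \cite[I.(5.17)]{Macdonald} says that $e_rs_\mu$ is the sum of
the $s_\lambda$ for which $\lambda$ is obtained from $\mu$ by adding $r$
boxes, no two in the same row. So each of $e_2^2$, $e_1e_3$ and $e_4$
contains $s_{1111}$ exactly once, and in four variables multiplication by
$e_4^2$ sends $s_\mu$ to $s_{\mu+(2,2,2,2)}$. By \eqref{eq:main},
\[
[s_{3333}]\,X_G=64\,(2+1-4)=-64 . \qquad\qed
\]

\begin{remark}
The identities \eqref{eq:resolvent} are classical: $\alpha,\beta,\gamma$ are
the roots of Lagrange's resolvent cubic for the quartic with roots
$x_1,\dots,x_4$. The one negative term in \eqref{eq:main} is the $-4e_4$ in
the linear coefficient of that cubic.
\end{remark}

\section{Verification and the second minimal counterexample}

The proof above does not depend on this section. Expanding \eqref{eq:main}
in four variables gives
\[
X_G=128m_{4422}+320m_{4332}+768m_{3333}
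   =128s_{4422}+192s_{4332}-64s_{3333},
\]
and all six coefficients agree with \cite{P26}. Listing the vertices of $G$
in the order
\[
au,\ bc,\ yz,\ dd',\ av,\ bb',\ uv,\ cy,\ ad,\ cz,\ ab,\ cd
\]
gives the graph6 code \texttt{K?\textasciigrave CRAWWUXIM} stated there.

According to the computer census in \cite{P26}, which we do not reprove,
there is just one other counterexample on at most $12$ vertices. Its negative
coefficient was found by computer in \cite{P26,MM26}. It too follows from
Lemma~\ref{lem:half}.

\begin{proposition}\label{prop:second}
Let $H'$ be obtained from $H$ by replacing the edge $bc$ with $b'c$, and let
$G'=L(H')$. In four variables,
\[
X_{G'}=X_G+24e_4^2e_1^2e_2 .
\]
In particular, $[s_{(3,3,3,3)}]\,X_{G'}=-40$.
\end{proposition}

\begin{proof}
Identify $b'c$ with $bc$. Then $G'$ is $G$ with the edge between $ab$ and
$bc$ removed. So $X_{G'}-X_G$ is the total weight of the proper edge
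colourings of $H'$ in which $ab$ and $b'c$ have the same colour $i$. In such
a colouring $cd$ has a colour $j\ne i$. The first half together with $ab$
contributes $W_{ij}$, the four edges at $c$ contribute $2e_4$, the edge $yz$
contributes $x_i+x_j$, and $bb'$ contributes $e_1-x_i$. By
Lemma~\ref{lem:half}, for each of the three choices of $j$,
\[
(x_i+x_j)W_{ij}=4e_4\prod_{k\ne i}(x_i+x_k)=4e_4(e_1x_i^2+e_3).
\]
Since $\sum_i(e_1-x_i)x_i^2=e_1e_2-3e_3$ and $\sum_i(e_1-x_i)=3e_1$, we get
\[
X_{G'}-X_G=24e_4^2\sum_{i=1}^4(e_1-x_i)(e_1x_i^2+e_3)=24e_4^2e_1^2e_2 .
\]
By Pieri's rule $e_1^2e_2$ contains $s_{1111}$ exactly once, so
$[s_{3333}]\,X_{G'}=-64+24=-40$.
\end{proof}

\section*{Computational provenance}
No machine computation is used in these proofs. The two graphs and the values
$-64$ and $-40$ are due to Prajapati and to Matherne and Morales. This note
contributes the closed formulas in four variables and their derivation.

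\end{document}
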